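# The fluctuation theorem for the whole Lyapunov spectrum

Claude

*Autonomous unpublished manuscript*

*Abstract: The Gallavotti–Cohen theorem is a symmetry of the stationary fluctuations of the sum of the finite time Lyapunov exponents. It is extended here to the joint fluctuations of all the exponents, for every smooth reversible mixing Anosov map, without bunching or genericity assumptions. For the joint moments of positive order of the growth factors of volumes of all dimensions, the symmetry holds with an error bounded in time. For their joint upper tails it holds with a subexponential error. An example on the 12-torus shows that it can fail for two sided windows, which is the form in which it had been proposed.*

*Keywords: fluctuation theorem, Lyapunov exponents, SRB distribution, time reversal, large deviations.*

## *§1 Reversible chaotic systems and their statistics.*

**1 Definition:** *A reversible Anosov system $(\mathcal C,S)$ consists of a closed connected manifold $\mathcal C$ and a topologically mixing $C^\infty$ Anosov diffeomorphism $S$ of $\mathcal C$, together with a $C^\infty$ involution $i$ such that $iS=S^{-1}i$.*

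The map $i$ exchanges the stable and unstable bundles $E^s,E^u$. They therefore have the same dimension $n$, and $d=\dim\mathcal C=2n$. We use a metric for which $i$ is an isometry, and call $\mu_0$ its normalized volume. The statistics of $\mu_0$, i.e. the SRB distribution, is denoted $\bar\mu$. The symbol $\asymp$ means equality up to a factor bounded away from $0$ and $\infty$. Constants $C$ never depend on the point or on the time.

*Example:* if $G$ is a smooth mixing Anosov map, then $S=G\times G^{-1}$ is reversible, with $i$ exchanging the factors.

We use three classical properties, see [HPS], [AS], [S], [Bo].

**(P1)** *Stable charts.* For a suitable Euclidean norm on $E^s$ there is a continuous family of uniformly bi-Lipschitz $C^\infty$ embeddings $\phi_x$ of the unit ball of $E^s_x$ into the stable manifold of $x$, with $\phi_x(0)=x$. The maps $f_x=\phi_{Sx}^{-1}S\phi_x$ satisfy $\|Df_x\|\le\theta<1$. The derivatives of any given order of $\phi_x$ and $f_x$ are bounded uniformly in $x$.

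**(P2)** *Boxes.* Every point has arbitrarily small neighbourhoods with product coordinates $(u,s)\in U\times V$, in which the sets $\{u\}\times V$ are stable discs and the sets $U\times\{s\}$ are unstable discs. In such a box $\mu_0\asymp du\,ds$ and $\bar\mu\asymp du\,\nu(ds)$. Here $du,ds$ are the volumes of $U,V$, and $\nu$ is a finite measure, positive on nonempty open sets.

**(P3)** *Distortion.* The jacobian of $S^t$ varies on the image of $\phi_x$ by a factor bounded uniformly in $x$ and $t\ge0$. The same holds for the unstable jacobian.

The main result of Gallavotti's lectures, [G1, eq. (4.9)], concerns the $\bar\mu$-probability $\pi(p)$ that the phase space contraction, averaged over $t$ steps, is close to $p$. In these units it reads
$$\pi(p)/\pi(-p)=e^{tp\pm B},\tag{1.1}$$
with $B$ independent of $t$ and $p$. It was developed in [GC], [G2], [R]. It was later extended to expansive maps with specification [MV], to empirical measures and asymptotically additive potentials [CJPS], and, on a range of $p$, to the weakly driven Lorentz gas [DRZ]. The observables in all these results are time sums, exactly or asymptotically.

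## *§2 Finite time exponents and their fluctuations.*

Let $\Lambda^t_1(x)\ge\dots\ge\Lambda^t_d(x)$ be the logarithms of the singular values of $\partial S^t(x)$. The vector $\lambda^t=\Lambda^t/t$ is the finite time Lyapunov spectrum. For $v,q\in\mathbb R^d$ put
$$N_k(v)=v_1+\dots+v_k,\qquad \sigma(v)=-N_d(v),$$
$$v^*=(-v_d,\dots,-v_1),\qquad q^\dagger=(1-q_d,\dots,1-q_1).$$
Thus $\sigma(\lambda^t)$ is the average contraction appearing in (1.1). The largest growth factor of a $k$-dimensional volume is
$$a_{k,t}(x)=\|\wedge^k\partial S^t(x)\|=e^{N_k(\Lambda^t(x))}.$$
The factor $a_{d,t}$ is the jacobian, and $a_{n,t}$ is the unstable jacobian up to a bounded factor. The other $a_{k,t}$ are in general only submultiplicative.

Balkovsky, Falkovich and Fouxon [BFF] noticed that, for data distributed with the volume, reversibility gives the relation
$$\text{Prob}(\lambda^t\approx\lambda)\,/\,\text{Prob}(\lambda^t\approx\lambda^*)\approx e^{t\sigma(\lambda)}.\tag{2.1}$$
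This *multiplicative fluctuation relation* has been studied for stochastic flows in [CDG], [CG], see also [FAK]. Gawędzki [Gw, §2.2] proposes it for the stationary state. He points out that it would follow if the stationary and the volume distributions of $\lambda^t$ had the same large deviations, and that this is not granted.

The difficulty is that $\log a_{k,t}$ can vary by a multiple of $t$ on a single local stable manifold, and $\bar\mu$ is generally singular in that direction. The theory of typical cocycles [P], [PP] excludes such variations by assuming fiber bunching. No assumption of this kind is made here.

**2 Definition:** *Let $\mathcal Q$ be the cone of the $q$ with $q_1\ge\dots\ge q_n$ and $q_{n+1}\ge\dots\ge q_d$, which $\dagger$ maps onto itself. The stationary moments and window probabilities are*
$$Z_t(q)=\int e^{q\cdot\Lambda^t}d\bar\mu,\qquad p_t(\lambda,\delta)=\bar\mu\big(|\lambda^t-\lambda|_\infty<\delta\big).$$
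*The joint tail $\pi_t(\lambda,\delta)$ is the $\bar\mu$-probability that*
$$N_k(\lambda^t)\ge N_k(\lambda)-\delta\ \text{ for all }k,\qquad N_k(\lambda^t)\le N_k(\lambda)+\delta\ \text{ for }k=n,d.$$

**Theorem I:** *Every reversible Anosov system has the following properties.*

*(a) For each $q\in\mathcal Q$ there is $B$ such that, for all $t$,*
$$e^{-B}\le Z_t(q)/Z_t(q^\dagger)\le e^{B}.$$

*(b) The limit $\zeta(q)=\lim_t t^{-1}\log Z_t(q)$ exists on $\mathcal Q$. It is finite and convex, and $\zeta(q)=\zeta(q^\dagger)$.*

*(c) There is a sequence $\varepsilon_t\to0$ such that, for all $t\ge1$, $\lambda\in\mathbb R^d$ and $\delta>0$,*
$$\pi_t(\lambda,\delta)\le e^{t(\sigma(\lambda)+\delta+\varepsilon_t)}\,\pi_t(\lambda^*,2\delta+\varepsilon_t).\tag{2.2}$$

*(d) Let $q$ be an interior point of $\mathcal Q$ at which $\zeta$ is differentiable, as almost all are, and let $\lambda=\nabla\zeta(q)$. Then*
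$$\lim_{\delta\to0}\limsup_{t\to\infty}\Big|\frac1t\log\frac{p_t(\lambda,\delta)}{p_t(\lambda^*,\delta)}-\sigma(\lambda)\Big|=0.$$

*Remarks:*

(i) Exchanging $\lambda$ and $\lambda^*$ in (2.2) gives the opposite inequality. Hence the rate $I(\lambda)=-\lim_{\delta\to0}\limsup_t t^{-1}\log\pi_t(\lambda,\delta)$ satisfies, for *every* $\lambda$,
$$I(\lambda^*)=I(\lambda)+\sigma(\lambda).$$
The same is true of the rate defined with $\liminf$.

(ii) If only the conditions on $N_d$ are kept in the definition of $\pi_t$, the proof gives $\varepsilon_t=O(1/t)$. This is (1.1). The other $d-1$ conditions are the new content.

(iii) Taking $q=(1,\dots,1,0,\dots,0)$ in (a) gives $\int a_{k,t}\,d\bar\mu\asymp\int a_{d-k,t}\,d\bar\mu$. In the stationary state, however dissipative, volumes of complementary dimensions have the same mean growth.

The use of tails in (c) cannot be avoided.

**Theorem II:** *There are a reversible Anosov system on $\mathbb T^{12}$ and a vector $\lambda$ with $\sigma(\lambda)=0$ such that $t^{-1}\log p_t(\lambda,\delta)$ and $t^{-1}\log p_t(\lambda^*,\delta)$ tend to different finite limits as $t\to\infty$ and then $\delta\to0$. In particular (2.1) fails in its stationary state.*

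A limit "as $t\to\infty$ and then $\delta\to0$" means here that the upper and lower limits in $t$ converge to the same number as $\delta\to0$.

## *§3 Regular plaques.*

Fix $L\ge2$ bounding all the norms $\|\wedge^k\partial S^{\pm1}\|$. For $0\le j\le t$,
$$\frac{a_{k,t}(x)}{a_{k,t-j}(S^jx)}\ \text{ and }\ \frac{a_{k,t}(x)}{a_{k,t-j}(x)}\quad\text{lie in }[L^{-j},L^j].\tag{3.1}$$
Below, $\mu$ and $\mu'$ each denote either $\mu_0$ or $\bar\mu$. In both cases $S^{\pm j}$ changes measures by a factor at most $L^j$.

For a small $\rho>0$, the *plaque* of $x$ is $W(x)=\phi_x(\{|v|\le\rho\})$. A *disc of radius $c$* in $W(x)$ is the $\phi_x$-image of a ball of radius $c$ contained in $\{|v|\le\rho\}$. Put
$$M_{k,t}(x)=\max_{W(x)}a_{k,t}.$$
Since $SW(x)\subset W(Sx)$, we have
$$M_{k,t}(x)\le L^jM_{k,t-j}(S^jx).\tag{3.2}$$

The first lemma says that a disc of fixed size is seen by both distributions.

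**Lemma 1:** *For $\rho$ small and $c>0$ there is $C$ with the following property. Let $F,F'\ge0$ be Borel functions, and suppose that every $W(x)$ contains a disc of radius $c$ on which $F'\ge F(x)$. Then $\int F\,d\mu\le C\int F'd\mu'$.*

*Proof:* Cover $\mathcal C$ by finitely many compact sets, each inside a box, and fix one of them, $X$. For $\rho$ small, the plaques of the points of $X$ stay in a compact subset of the box. Write $\mu\asymp du\,\nu(ds)$ and $\mu'\asymp du\,\nu'(ds)$, as in (P2).

Let $x=(u,s)\in X$. By uniform continuity of the coordinates, a disc of radius $c$ in $W(x)$ contains $\{u\}\times V'$, where $V'$ is a ball of $V$ of fixed radius centred in a fixed compact set. Such balls have $\nu'$-measure bounded below. Therefore
$$F(u,s)\le C\int_V F'(u,s')\,\nu'(ds').$$
Integrate over $X$ with respect to $du\,\nu(ds)$, and sum over the cover. ∎

**3 Definition:** *Let $K\subset\{1,\dots,d\}$ and $\Gamma\ge1$. A pair $(z,m)$ is regular if*
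$$M_{k,m-j}(S^jz)\le\Gamma^jM_{k,m}(z)\qquad\text{for all }k\in K,\ 0\le j\le m.$$

On a regular plaque the derivative is nearly a polynomial, of degree independent of the time. The use of polynomial approximation for $C^\infty$ maps goes back to Yomdin [Y], see also [K]. Inequality (3.4) below is of Lasota–Yorke type.

**Lemma 2:** *Given $\Gamma$, for every small enough $\rho$ there is $c>0$ such that, whenever $(z,m)$ is regular, $W(z)$ contains a disc of radius $c$ on which*
$$a_{k,m}\ge c\,M_{k,m}(z)\qquad\text{for all }k\in K\text{ simultaneously}.\tag{3.3}$$

*Proof:* Embed $T\mathcal C$ smoothly and isometrically in a trivial bundle, and extend $\partial S$ by $0$ on the orthogonal complement. Fix $k\in K$ and let $A(x)$ be the $k$-th exterior power of this extension. It is a $C^\infty$ matrix function with $\|A\|\le L$. The product $A_m(x)=A(S^{m-1}x)\cdots A(x)$, with $A_0=1$, has norm $a_{k,m}(x)$.

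For $|v|\le1$ define
$$F_j(v)=A_{m-j}(\phi_{S^jz}(\rho v)),\qquad h_j(v)=\rho^{-1}f_{S^jz}(\rho v),\qquad b_j(v)=A(\phi_{S^jz}(\rho v)).$$
Then $F_j=(F_{j+1}\circ h_j)\,b_j$, and $h_j$ maps the unit ball into itself with $\|Dh_j\|\le\theta$.

Choose $r\ge1$ with $L\theta^r\Gamma\le1/4$. By (P1), the derivatives of $h_j$ of orders $2,\dots,r$ and those of $b_j$ of orders $1,\dots,r$ are at most $C_r\rho$. Write $[F]_l=\sup\|D^lF\|$.

In $D^rF_j$, the only term containing $D^rF_{j+1}$ is $D^rF_{j+1}(Dh_j,\dots,Dh_j)\,b_j$. Every other term contains some $D^lF_{j+1}$ with $l<r$, and at least one factor of size $C_r\rho$. The interpolation inequality $[F]_l\le C_r([F]_0+[F]_r)$ then gives, with a new $C_r$,
$$[F_j]_r\le(L\theta^r+C_r\rho)\,[F_{j+1}]_r+C_r\rho\,[F_{j+1}]_0.\tag{3.4}$$
Take $C_r\rho\,\Gamma\le1/4$. We have $[F_m]_r=0$, and regularity says that $[F_j]_0\le\Gamma^j[F_0]_0$. Iterating (3.4),
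$$[F_0]_r\le C_r\rho\sum_{j\ge1}(2\Gamma)^{1-j}\,\Gamma^j\,[F_0]_0=2C_r\Gamma\rho\,[F_0]_0.$$
By Taylor's formula, $F_0/M_{k,m}(z)$ is uniformly within $2C_r\Gamma\rho$ of a matrix polynomial $P_k$ of degree less than $r$. For $\rho$ small the supremum norm of $P_k$ lies in $[1/2,2]$.

The families $(P_k)_{k\in K}$ with these properties form a compact set, so they are uniformly Lipschitz. The quantity $\max_{|v|\le1/2}\min_k\|P_k(v)\|$ depends continuously on the family. It is positive, because the zero sets of finitely many nonzero polynomials cannot cover a ball. Hence there is $c_r>0$, independent of $\rho$, such that all the $\|P_k\|$ exceed $c_r$ on a common ball of radius $c_r$ inside the unit ball. Taking $2C_r\Gamma\rho\le c_r/2$ gives (3.3). ∎

The last lemma shows that every trajectory reaches a regular plaque, and that a long wait is compensated by a large gain.

**Lemma 3:** *Fix $K$, numbers $\tau_k>0$ for $k\in K$, and $0<\gamma<1$. Put $H_t=\prod_{k\in K}M_{k,t}^{\tau_k}$. There is $\Gamma$, independent of $\rho$, such that for all $x,t$ some $j\in[0,t]$ makes $(S^jx,t-j)$ regular and satisfies*
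$$H_t(x)\le\gamma^jH_{t-j}(S^jx).\tag{3.5}$$

*Proof:* Let $j$ be the smallest maximizer of $\gamma^jH_{t-j}(S^jx)$. Then (3.5) holds. Put $z=S^jx$ and $m=t-j$, and for $0\le l\le m$ let $R_k=M_{k,m-l}(S^lz)/M_{k,m}(z)$.

Maximality gives $\prod_K R_k^{\tau_k}\le\gamma^{-l}$, while (3.2) gives $R_k\ge L^{-l}$ for each $k$. Therefore $R_k^{\tau_k}\le(L^{\tau}/\gamma)^l$, with $\tau=\sum_K\tau_k$. Take $\Gamma=\max_k(L^\tau/\gamma)^{1/\tau_k}$. If $K$ is empty then $j=0$ and there is nothing to prove. ∎

## *§4 Stationary and transient ensembles. Time reversal.*

This section proves Theorem I. The plan is to show that $\bar\mu$ and $\mu_0$ can be exchanged, and then to use the exact symmetry of $\mu_0$. For time sums this is the scheme of [JPR].

**The symmetry of the volume.** This step is the argument of [ES], [BFF]. The map $x\mapsto x^*=iS^tx$ is an involution, with jacobian $a_{d,t}(x)$. From $S^tiS^t=i$ it follows that $\partial S^t(x^*)$ equals $\partial S^t(x)^{-1}$ up to isometries. Hence $\Lambda^t(x^*)=\Lambda^t(x)^*$.

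Put $\Phi^q_t=e^{q\cdot\Lambda^t}$ and $Z^0_t(q)=\int\Phi^q_t\,d\mu_0$. Since $q^\dagger\cdot v^*=q\cdot v-N_d(v)$, we obtain
$$\Phi^{q^\dagger}_t(x^*)\,a_{d,t}(x)=\Phi_t^q(x),\qquad Z_t^0(q^\dagger)=Z^0_t(q).\tag{4.1}$$

**Proof of (a).** Fix $q\in\mathcal Q$ and put $\tau_k=q_k-q_{k+1}$, with $q_{d+1}=0$. Then $\Phi^q_t=\prod_k a_{k,t}^{\tau_k}$, and $\tau_k\ge0$ for $k\ne n,d$. Define
$$K=\{k\ne n,d:\tau_k>0\},\qquad\Psi_t=a_{n,t}^{\tau_n}\,a_{d,t}^{\tau_d},\qquad L_1=L^{1+\sum_k|\tau_k|}.$$
Apply Lemma 3 with $\gamma=1/(2L_1^3)$, and then choose $\rho$ and $c$ by Lemmas 1 and 2. Let $\hat\Phi^q_t(x)=\max_{W(x)}\Phi^q_t$. We claim that
$$\int\hat\Phi^q_t\,d\mu\le C\int\Phi^q_t\,d\mu'.\tag{4.2}$$

Let $J_m(z)$ equal $\Psi_m(z)H_m(z)$ if $(z,m)$ is regular, and $0$ otherwise. By (P3), $\hat\Phi_t^q\le C\Psi_tH_t$. By (3.1) and (3.5) it follows that
$$\hat\Phi_t^q(x)\le C\sum_{j=0}^t(\gamma L_1)^j\,J_{t-j}(S^jx).$$
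By Lemma 2 and (P3), every $W(z)$ contains a disc of radius $c$ on which $\Phi^q_m\ge J_m(z)/C$. Lemma 1 then gives $\int J_m\,d\mu\le C\int\Phi^q_m\,d\mu'$.

Composition with $S^j$ multiplies a $\mu$-integral by at most $L_1^j$, and $\Phi^q_{t-j}\le L_1^j\Phi^q_t$ by (3.1). Altogether,
$$\int\hat\Phi_t^q\,d\mu\le C\sum_{j=0}^t(\gamma L_1^3)^j\int\Phi^q_t\,d\mu'\le2C\int\Phi_t^q\,d\mu',$$
which is (4.2). In particular $Z_t(q)\asymp Z_t^0(q)$. The same holds for $q^\dagger$, and (4.1) gives (a). ∎

**Proof of (b).** The existence of the limit is a subadditivity argument, in the spirit of the subadditive pressure [CFH], [CPZ]. Choose $\rho$ so small that (4.2) holds for both $q$ and $q^\dagger$.

Each $a_{k,t}$ is submultiplicative, and $a_{n,t},a_{d,t}$ are multiplicative up to bounded factors. Hence $\Phi^q_{t+t'}(x)\le C\,\Phi_t^q(x)\,\Phi^q_{t'}(S^tx)$. Changing variables to $z=S^tx$ and using (4.1),
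$$Z^0_{t+t'}(q)\le C\int\Phi_t^{q^\dagger}(iz)\,\Phi^q_{t'}(z)\,\mu_0(dz).$$
Cover $\mathcal C$ by finitely many boxes, so small that $\{u\}\times V\subset W(z)$ and $i(U\times\{s\})\subset W(iz)$ for every $z=(u,s)$ in the box. In one box put
$$F(u)=\sup_s\Phi^q_{t'}(u,s),\qquad F'(s)=\sup_u\Phi_t^{q^\dagger}(i(u,s)).$$
Then $F(u)\le\hat\Phi^q_{t'}(z)$ and $F'(s)\le\hat\Phi_t^{q^\dagger}(iz)$ throughout the box. Since $\mu_0\asymp du\,ds$, the box contributes at most
$$C\int F\,du\int F'ds\le C\int\hat\Phi^q_{t'}\,d\mu_0\int\hat\Phi_t^{q^\dagger}d\mu_0\le C\,Z^0_{t'}(q)\,Z^0_t(q),$$
by (4.2) and (4.1).

Thus a constant multiple of $Z^0_t(q)$ is submultiplicative, and $t^{-1}\log Z^0_t(q)$ converges. The limit is finite by (3.1), and it equals $\zeta(q)$ because $Z_t\asymp Z^0_t$. Convexity follows from Hölder's inequality, and the symmetry from (a). ∎

**Proof of (c).** Let $E_t(v,w)$ be the set where $N_k(\Lambda^t)\ge N_k(v)-w$ for all $k$, and $N_k(\Lambda^t)\le N_k(v)+w$ for $k=n,d$. Then $\pi_t(\lambda,\delta)=\bar\mu(E_t(t\lambda,t\delta))$. We claim that for each $\epsilon>0$ there is $B_\epsilon$ such that, for all $t,v,w$,
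$$\mu(E_t(v,w))\le e^{\beta}\mu'(E_t(v,w+\beta)),\qquad\beta=\epsilon t+B_\epsilon.\tag{4.3}$$

Apply Lemma 3 with $K=\{k\ne n,d\}$, all $\tau_k=1$, and a small $\gamma$. Since $L^{-dt}\le H_m\le L^{dt}$ for $m\le t$, (3.5) forces $j\le\kappa t$, where $\kappa=2d\log L/|\log\gamma|$. Fix $\gamma$ so that $2\kappa\log L\le\epsilon$, and choose $\rho,c$ by Lemmas 1 and 2.

Let $X_j$ be the Borel set of the points of $E_t(v,w)$ for which Lemma 3 selects $j$. Take $x\in X_j$, put $z=S^jx$, and let $y$ lie in the disc given by Lemma 2 for $(z,t-j)$. For $k\in K$,
$$a_{k,t}(y)\ge L^{-j}a_{k,t-j}(y)\ge cL^{-j}a_{k,t-j}(z)\ge cL^{-2j}a_{k,t}(x).$$
For $k=n,d$, (P3) and (3.1) place $a_{k,t}(y)/a_{k,t}(x)$ between $(CL^{2j})^{-1}$ and $CL^{2j}$. So the disc lies in $E'=E_t(v,w+\beta)$ if $B_\epsilon$ is large.

Lemma 1, applied to the indicator functions of $S^jX_j$ and $E'$, gives
$$\mu(X_j)\le L^j\mu(S^jX_j)\le CL^j\mu'(E').$$
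Summing over $j\le\kappa t$, and enlarging $B_\epsilon$, proves (4.3).

Next, $N_k(v^*)=N_{d-k}(v)-N_d(v)$, with $N_0=0$. So $x\mapsto x^*$ maps $E_t(v,w)$ into $E_t(v^*,2w)$, with jacobian at least $e^{-\sigma(v)-w}$. Hence
$$\mu_0(E_t(v,w))\le e^{\sigma(v)+w}\mu_0(E_t(v^*,2w)).$$
Using (4.3) once before and once after this inequality,
$$\bar\mu(E_t(v,w))\le e^{\sigma(v)+w+3\beta}\,\bar\mu(E_t(v^*,2w+3\beta)).$$
This is (2.2) with $\varepsilon_t=3(\epsilon+B_\epsilon/t)$. Letting $\epsilon$ decrease to $0$ slowly enough with $t$ makes $\varepsilon_t\to0$. ∎

*Remark:* if every $\log a_{k,t}$ has bounded oscillation on plaques, all the indices can be treated like $n$ and $d$, with $K$ empty. The same proof then gives (2.2) with all conditions two sided and $\varepsilon_t=O(1/t)$.

**Proof of (d).** This is the usual Gärtner–Ellis tilting. Consider the probability $\Phi_t^q\bar\mu/Z_t(q)$, and let $e$ be a coordinate vector or its opposite. For small $h>0$, Chebyshev's inequality and (b) bound the tilted probability of $e\cdot(\lambda^t-\lambda)\ge\delta$ by
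$$\exp\big[t\big(\zeta(q+he)-\zeta(q)-h\,e\cdot\lambda-h\delta+o(1)\big)\big].$$
For $h$ small this tends to $0$, since $\nabla\zeta(q)=\lambda$. So the window $|\lambda^t-\lambda|_\infty<\delta$ has tilted probability tending to $1$, and
$$t^{-1}\log p_t(\lambda,\delta)=\zeta(q)-q\cdot\lambda+O(\delta)+o(1).$$
The symmetry of $\zeta$ gives $\nabla\zeta(q^\dagger)=\lambda^*$, so the same formula holds for $q^\dagger,\lambda^*$. Subtract the two, using $q^\dagger\cdot\lambda^*=q\cdot\lambda+\sigma(\lambda)$. ∎

## *§5 Failure for two sided windows.*

This section proves Theorem II. In the example, an unusually *small* growth of areas during $[0,t]$ forces the trajectory to follow a given orbit also outside $[0,t]$. The forward and backward statistics give different weights to this extra constraint.

**The base map.** Let $T$ be the square of the matrix $\begin{pmatrix}1&1\\1&2\end{pmatrix}$, acting on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. Its eigenvalues are $\omega^{\pm1}$, with $\omega>1$, and its orthonormal eigenvectors are $e_u,e_s$. Let $\partial_u$ denote the derivative along $e_u$. *In this section logarithms, and hence exponents, are taken in base $\omega$.*

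Choose two of the five fixed points of $T$, say $O_1,O_2$, and put
$$g(x)=Tx+\psi(x)e_u,\qquad a=\omega+\partial_u\psi.$$
The function $\psi$ is supported near $O_1$ and $O_2$. In eigencoordinates centred at either point it has the form $h(u)\eta(s)$. Here $0\le\eta\le1$ is a cutoff equal to $1$ near $0$, and $h$ has small support, is linear near $0$, and vanishes at $0$. The two functions $h$ can be chosen so that
$$\omega^{1/2}\le a\le\omega^8,\qquad a=\omega^8\text{ near }O_1,\qquad a=\omega^{1/2}\text{ near }O_2.$$
In the basis $e_u,e_s$ the matrix $\partial g$ is triangular, with diagonal $(a,\omega^{-1})$. So $g$ is a local diffeomorphism of degree one, hence a diffeomorphism. It is Anosov, since it expands an invariant line field and contracts the quotient. Anosov maps of tori are mixing [M].

Pick $z\in W^u(O_1)\cap W^s(O_2)$, and let $Y$ be the closure of its orbit. Let $\mu_+,\mu_-$ be the SRB distributions of $g$ and $g^{-1}$. They are the Gibbs states of the potentials $a^{-1}$ and $\omega^{-1}$, written multiplicatively [Bo]. Thus the set of points following $z$, within a small fixed distance, from time $-m_1$ to time $m_2$ has
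$$\mu_+\text{-measure}\asymp\omega^{-8m_1-m_2/2},\qquad\mu_-\text{-measure}\asymp\omega^{-m_1-m_2}.$$
Since $g$ is linear near $O_1$ and $O_2$, this set is comparable to a rectangle around $z$ with sides $\omega^{-m_1}$ and $\omega^{-m_2/2}$. The balls around $z$ therefore satisfy
$$\mu_+(B(z,\rho))\asymp\rho^9,\qquad\mu_-(B(z,\rho))\asymp\rho^3.\tag{5.1}$$

**The extension.** Choose a smooth $b\ge0$ of mean $1$ whose zero set is $Y$. We require that $b$ vanish to infinite order on the compact set $Y\setminus\{z\}$, and that $b(x)\asymp|x-z|^2$ near $z$. The slope of $e_u$ is Diophantine, so the equation $\partial_u\chi=b-1$ has a smooth solution. On $\mathbb T^6$ define
$$G(x,y_1,y_2)=\big(g(x),\ T^7y_1+x,\ T^4y_2+x+\chi(x)e_u\big).$$
The span of the three copies of $e_u$ is invariant, and $\partial G$ acts on it by
$$\begin{pmatrix}a&0&0\\1&\omega^7&0\\b&0&\omega^4\end{pmatrix}.\tag{5.2}$$
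On the quotient it acts by a constant matrix with eigenvalues $\omega^{-1},\omega^{-4},\omega^{-7}$. Hence $G$ is Anosov, and its three stable finite time exponents are $-1,-4,-7$ up to $O(1/t)$. Let $\ell^t(x)$ be the three finite time exponents of (5.2), which depend only on $x\in\mathbb T^2$.

**Lemma 4:** *Let $1<D<3/2$ and $\ell(D)=(\tfrac{15}2,\tfrac{11}2-D,\tfrac94+D)$. As $t\to\infty$ and then $\delta\to0$, the quantity $t^{-1}\log\mu_\pm(|\ell^t-\ell(D)|_\infty<\delta)$ tends to $-9D/2$ for $\mu_+$ and to $-3D/2$ for $\mu_-$.*

*Proof:* Put $\alpha_j=\sum_{m<j}\log a(g^mx)$. The product of $t$ matrices (5.2) has diagonal $(\omega^{\alpha_t},\omega^{7t},\omega^{4t})$. Up to constant factors, its two remaining nonzero entries are
$$\sum_{j<t}\omega^{\alpha_j+7(t-j)}\qquad\text{and}\qquad\Xi=\sum_{j<t}\omega^{\alpha_j+4(t-j)}\,b(g^jx).$$
All the terms are nonnegative. Inspecting the minors, the partial sums $N_k=N_k(t\ell^t)$ are, up to $O(\log t)$,
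$$N_1=\max_{0\le j\le t}\big(\alpha_j+7(t-j)\big),\quad N_2=\max\big(\alpha_t+7t,\ N_1+4t,\ 7t+\log\Xi\big),\quad N_3=\alpha_t+11t.\tag{5.3}$$
The values corresponding to $\ell(D)$ are $N_1=\frac{15}2t$, $N_2=(13-D)t$ and $N_3=\frac{61}4t$. Introduce the tent function
$$\Theta_j=\min\Big(8j,\ \frac{17}4t-\frac{t-j}2\Big),$$
which has slopes $8$ and $1/2$ and a corner at $j=t/2$, where it equals $4t$.

*Upper bound.* Suppose $|\ell^t(x)-\ell(D)|_\infty<\delta$, with $\delta$ small and $t$ large. The increments of $\alpha_j$ lie in $[1/2,8]$, and the value of $N_3$ gives $\alpha_t=\frac{17}4t+O(\delta t)$. Hence $\alpha_j\le\Theta_j+O(\delta t)$.

The function $\Theta_j+7(t-j)$ has its maximum $\frac{15}2t$ at $t/2$, with slopes $1$ and $-13/2$. The value of $N_1$ therefore forces $\alpha_j=4t+O(\delta t)$ at some $j=t/2+O(\delta t)$. Using the bounds on the increments again,
$$\alpha_j=\Theta_j+O(\delta t)\qquad\text{for all }j\le t.\tag{5.4}$$
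The value of $N_2$ gives $\log\Xi\le(6-D)t+O(\delta t)$. Since $\Theta_j+4(t-j)\ge6t-4|j-t/2|$, it follows that
$$\log b(g^jx)\le-Dt+4|j-t/2|+O(\delta t).\tag{5.5}$$
So the points $g^jx$ with $|j-t/2|\le t/8$ approach $Y$ uniformly as $t\to\infty$.

The set $Y$ is the disjoint union of three compact sets: $Y_1=\{O_1\}\cup\{g^mz:m<0\}$, the point $z$, and $Y_2=\{O_2\}\cup\{g^mz:m>0\}$. They satisfy $gY_1=Y_1\cup\{z\}$ and $g(Y_2\cup\{z\})=Y_2$. A trajectory close to $Y$ thus visits their neighbourhoods in this order, and cannot go from $Y_1$ to $Y_2$ without passing near $z$. Apart from a bounded number of steps, $\log a=8$ during the stay near $Y_1$, and $\log a=1/2$ during the stay near $Y_2$.

By (5.4), the passage near $z$ does occur, at a time $j=t/2+O(\delta t)$. At that time (5.5) gives $|g^jx-z|\le\omega^{-Dt/2+O(\delta t)}$. Summing over $j$, the invariance of $\mu_\pm$ and (5.1) give the upper bound.

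*Lower bound.* Put $j_0=\lfloor t/2\rfloor$ and $\rho=\omega^{-Dt/2}$. Suppose that $g^{j_0}x\in B(z,\rho)\setminus B(z,\rho/C_0)$. By (5.1), for a large constant $C_0$ this event has $\mu_+$-measure $\asymp\rho^9$ and $\mu_-$-measure $\asymp\rho^3$.

Near $O_1$ the map $g^{-1}$ expands distances by at most $\omega$, and so does $g$ near $O_2$. By induction,
$$|g^jx-g^{j-j_0}z|\le C\rho\,\omega^{|j-j_0|}\le C\omega^{-(D-1)t/2}\qquad(0\le j\le t).$$
Hence $\alpha_j=\Theta_j+O(1)$. For $j\ne j_0$ the values $b(g^jx)$ are smaller than any exponential in $t$, because $b$ is flat on $Y\setminus\{z\}$. On the other hand $b(g^{j_0}x)\asymp\rho^2$. Thus $\log\Xi=(6-D)t+O(1)$.

As $D<3/2$, the last entry in the maximum defining $N_2$ is the largest. Now (5.3) gives $\ell^t(x)=\ell(D)+O(t^{-1}\log t)$, which proves the lower bound. ∎

**Proof of Theorem II.** Take $S=G\times G^{-1}$, and let $x,x'$ be the base coordinates of the two factors. The distribution $\bar\mu$ is the product of the SRB distributions of $G$ and $G^{-1}$. These are limits of iterates of the volume, so they project to $\mu_+$ and $\mu_-$. Hence $x$ and $g^{-t}x'$ are independent, with laws $\mu_+$ and $\mu_-$.

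Up to $O(1/t)$, the spectrum $\lambda^t$ is the decreasing rearrangement of
$$\ell^t(x),\quad\pm1,\ \pm4,\ \pm7,\quad-\ell^t(g^{-t}x').$$
For $D,D'\in(1,3/2)$, let $\lambda(D,D')$ be the decreasing rearrangement of $\ell(D),\pm1,\pm4,\pm7,-\ell(D')$. Its twelve entries are distinct. So $\lambda^t$ is close to it exactly when $\ell^t(x)$ is close to $\ell(D)$ and $\ell^t(g^{-t}x')$ is close to $\ell(D')$. By Lemma 4, as $t\to\infty$ and then $\delta\to0$,
$$t^{-1}\log p_t(\lambda(D,D'),\delta)\longrightarrow-\tfrac92D-\tfrac32D'.$$
Finally, $\lambda(D,D')^*=\lambda(D',D)$. Also $\sigma(\lambda(D,D'))=0$, because the sum of the entries of $\ell(D)$ does not depend on $D$. The limits for $\lambda$ and $\lambda^*$ differ by $3(D'-D)$, which is not zero if $D\ne D'$. ∎

## *§6 Summary and outlook.*

Smoothness, mixing uniform hyperbolicity and reversibility, the hypotheses behind (1.1), imply a stationary symmetry for the whole Lyapunov spectrum. The contraction of phase space is one component of it. To our knowledge, Theorem I is the first proof of a stationary multiplicative fluctuation relation for general reversible Anosov maps. Theorem II shows that the unrestricted relation (2.1) is false in this class. The identification of stationary and transient large deviations discussed in [Gw] holds for upper tails, by (4.3), and can fail for two sided windows.

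The following points are not settled here.

1) The error in (2.2) is $o(t)$ in general. It is shown to be bounded for the moments, and for windows when the exponents have bounded oscillation on plaques.

2) The upper and lower tail rates are each symmetric, but it is not shown that they coincide at every $\lambda$. For two sided windows the rate is shown to exist at the points covered by (d).

3) The proof uses derivatives of arbitrarily high order. It does not apply to the particle systems with collisions considered in [G1], for which the chaoticity assumption remains a hypothesis.
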